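\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\IC}{\mathrm{I}^{\mathcal{C}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lms}{\longmapsto}

\begin{document}

\title{The coproduct of motivic iterated integrals\\ by insertion of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

{\bf Abstract}. We give a short proof of Goncharov's formula for the coproduct
of motivic iterated integrals, and of its Hodge and $l$-adic versions, with no
restriction on the arguments. The proof pulls a frame back along one morphism
and then applies the definition of the coproduct of framed objects.
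It needs no Tannakian duality, no automorphism group of a groupoid, and no
reduction to points in general position.

\medskip
{\bf 1. The coproduct formula}. For a path $\gamma$ from $a_0$ to $a_{n+1}$ put
\begin{equation}\label{int}
\mathrm{I}_\gamma(a_0;a_1,\dots,a_n;a_{n+1}):=(2\pi i)^{-n}
\int_{0<\tau_1<\dots<\tau_n<1}\ \prod_{j=1}^n
\frac{d\gamma(\tau_j)}{\gamma(\tau_j)-a_j}.
\end{equation}
Divergences are regularized by the tangent vector $\partial/\partial t$.
Goncharov [G2] attached to this integral an element
$\IC(a_0;a_1,\dots,a_n;a_{n+1})$ of the Hopf algebra $\cA_\bullet(\cC)$ of framed
objects of a $K$-linear mixed Tate category $\cC$. The $a_j$ lie in a field $F$,
and there are three set-ups.

i) $F$ is a number field, $K=\Q$, and $\cC$ consists of the mixed Tate motives
over $F$.

ii) $F=\C$, $K=\Q$, and $\cC$ consists of the Hodge--Tate structures.

iii) $K=\Q_l$, and $\cC$ consists of the mixed Tate representations of the
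absolute Galois group of $F$. Here $F$ is any field of characteristic $\neq l$
for which the $\Q_l(m)$ are pairwise non-isomorphic, as they must be in a mixed
Tate category.

\begin{theorem}[Goncharov]\label{main}
In each set-up, for all $a_0,\dots,a_{n+1}\in F$, distinct or not,
\begin{multline}\label{cop}
\Delta\,\IC(a_0;a_1,\dots,a_n;a_{n+1})=
\sum_{k=0}^n\ \sum_{0=i_0<i_1<\dots<i_{k+1}=n+1}\\
\IC(a_0;a_{i_1},\dots,a_{i_k};a_{n+1})\otimes
\prod_{p=0}^k\IC(a_{i_p};a_{i_p+1},\dots,a_{i_{p+1}-1};a_{i_{p+1}}).
\end{multline}
\end{theorem}

These are Theorems 1.2 and 3.3c) of [G2]. The first is stated over
$\overline\Q$; it follows from case i) by taking a number field containing
the $a_j$.

\medskip
{\bf 2. Why the formula holds}. Let $P(a,b)$ be the linearized torsor of paths
from $a$ to $b$ on $\mathbb{A}^1-S$. The words in the alphabet $S$ form a basis
of its associated graded for the weight filtration. The element $\IC(a;w;b)$ is
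the class of $P(a,b)$ framed by the empty word and by the functional $w^*$,
``coefficient of $w$''. The definition of $\Delta$ asks for the class of the same
object framed by an arbitrary word $v$ and by $w^*$. We compute this class directly.

\begin{theorem}\label{coef}
Let $v=s_1\cdots s_k$ and $w$ be words in $S$, with $w$ of length at least $k$.
Put $s_0=a$ and $s_{k+1}=b$. Then
\begin{equation}\label{mat}
[P(a,b);\,v,\,w^*]=\sum_{w=u_0s_1u_1\cdots s_ku_k}\ \prod_{p=0}^k
\IC(s_p;u_p;s_{p+1}),
\end{equation}
where $u_0,\dots,u_k$ are words, possibly empty.
\end{theorem}

Take paths $a\to s_1\to\dots\to s_k\to b$ and join them, inserting at each $s_p$
the logarithm of a small loop. This defines a morphism from a tensor product of
torsors to $P(a,b)$. The frame $v$ is the image of a tensor product of empty
words, and the pull-back of $w^*$ is the sum over the factorizations in
(\ref{mat}). Since tensor products of framed objects give products in
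$\cA_\bullet(\cC)$, the formula follows.

Chapter 2 recalls the definitions, and Chapter 3 contains the entire proof.
The only results quoted are those which go into the definition of the
elements $\IC$.

\medskip
{\bf 3. Comparison with earlier proofs}. The closest work is [G2] itself.
Joining two paths through a loop is its $\ast$-product, and our morphism is an
iterate of that product. The idea that composition and local loops govern the
Galois action goes back to Ihara and Deligne ([I], [D], [DG]). So the geometric
input here is the known one. The simplification is in the passage from this
input to (\ref{cop}), which has been made in the following ways.

a) In [G2] one forms a path algebra with two products and a coproduct, computes
the Hopf algebra of functions on its automorphism group (Theorem 2.5), identifies
$\cA_\bullet(\cC)$ with the functions on a Tannakian group (Theorem 8.2), and maps
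the second group to the first (Theorem 3.3). We use neither group, and none of
these three theorems.

b) The usual route today also passes through the Tannakian group. One shows that
it acts by Ihara's substitution formula; see [DG, \S5], [B1, \S2],
[B2, \S\S2.3--2.5], [BF], and, for arbitrary punctures, [BD, Proposition 8.3].
One then expands the substitution, cancels adjacent conjugating series, and
rewrites their inverses using the antipode. A concise account of the last step for
$S=\{0,1\}$ is [W, Proposition 3.2]. In our argument there is no substitution to
derive or expand, no terms cancel, and the shuffle and reversal relations
are not used.

c) Framed objects are used directly in the Hodge-theoretic proof of
[G1, \S\S5--6], through explicit period matrices and specialization, and by
Dupont [Du], who treats generic points by relative cohomology. The products in
(\ref{mat}) are familiar as entries of those matrices; see also [GKLZ, \S6].
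We share this point of view, but our morphism exists for all configurations of
points, so coincident points need no separate treatment.

The groups in a) and b) have other uses, and we do not reprove the results about
their structure.

\section{Framed objects and torsors of paths}

This chapter fixes the notation needed to state the theorems. Nothing in it is new.

\medskip
{\bf 1. Framed objects}. For $M$ in $\cC$ put
$\omega_m(M):=\mathrm{Hom}(K(m),\mathrm{gr}^W_{-2m}M)$. The sum
$\omega=\oplus\,\omega_m$ is a tensor functor. A vector $x\in\omega_p(M)$ and a
functional $f$ on $\omega_q(M)$, with $p\leq q$, frame the object $M(-p)$. Its
class is written $[M;x,f]\in\cA_{q-p}(\cC)$; it is unchanged by Tate twists.
The definition of $\cA_\bullet(\cC)$ in [BGSV] and [G2, s.~8.2] gives four rules
(see the Appendix for conventions):
\begin{align}
[M';\varphi(x),f']&=[M;x,f'\circ\varphi]
 \quad\mbox{for a morphism }\varphi:M\to M',\label{R1}\\
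[M;x,f+g]&=[M;x,f]+[M;x,g],\label{R2}\\
[M\otimes M';x\otimes x',f\otimes f']&=[M;x,f]\cdot[M';x',f'],\label{R3}\\
\Delta[M;x,f]&=\sum_e\,[M;x,e^*]\otimes[M;e,f].\label{R4}
\end{align}
In (\ref{R4}), $e$ runs through a homogeneous basis of
$\oplus_{p\leq m\leq q}\,\omega_m(M)$, and $\{e^*\}$ is the dual basis.

\medskip
{\bf 2. The objects $P(a,b)$} ([C], [D], [DG]). Fix a finite set $S\subset F$ and
an integer $n\geq0$, and let $X=\mathbb{A}^1-S$. As a base point, $a\in F$ means
the tangent vector $\partial/\partial t$ at $a$ if $a\in S$, and the point $a$
otherwise. Paths are composed from left to right. We work modulo $W_{-2n-2}$, so
that all objects have finite rank. Accordingly, words of length greater than $n$
are set equal to zero.

{\it The Hodge set-up}. Let $\Pi(a,b)$ be the set of homotopy classes of paths
in $X(\C)$ from $a+\varepsilon$ to $b+\varepsilon$, for small $\varepsilon>0$.
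Let $J$ be the augmentation ideal of $\Q[\Pi(a,a)]$. Put
\begin{equation}\label{P}
P(a,b):=\Q[\Pi(a,b)]\big/J^{n+1}\Q[\Pi(a,b)],\qquad W_{-2m}:=J^mP(a,b).
\end{equation}
An iterated integral along such a path is a polynomial in $\log\varepsilon$, up
to an error $O(\varepsilon|\log\varepsilon|^n)$. Its regularized value is the
constant term of the polynomial. By Chen's theory the map
\[
T(\gamma):=\sum_u \mathrm{I}_\gamma(a;u;b)\,u
\]
identifies $P(a,b)\otimes\C$ with the span of the words $u$ in $S$, and
$T(\alpha\beta)=T(\alpha)T(\beta)$. It takes $W_{-2m}$ to the span of the words of
length $\geq m$. The Hodge filtration $\mathrm{Fil}^{-m}$ corresponds to the span
of the words of length $\leq m$. For $s\in S$ let $\gamma_s\in\Pi(s,s)$ be the
positively oriented circle $|t-s|=\varepsilon$. We take $2\pi i$ as the generator
of $\Q(1)$.

{\it The $l$-adic set-up}. Now $\Pi(a,b)$ is the torsor of pro-$l$ paths on $X$
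over a separable closure of $F$. One uses (\ref{P}) with $\Z_l[[\Pi(a,b)]]$ in
place of $\Q[\Pi(a,b)]$, and tensors with $\Q_l$. The Galois group acts on the
groupoid $\Pi$ by transport of structure. The fiber of a covering at $s\in S$
consists of its points with values in Puiseux series in $t-s$, and the Galois
group acts on these series through their coefficients. Fix a generator
$(\zeta_{l^r})$ of $\Z_l(1)$. The loop $\gamma_s$ is induced by
$(t-s)^{1/l^r}\mapsto\zeta_{l^r}(t-s)^{1/l^r}$.

{\it The motivic set-up}. Consider the following system of realizations. Its
de Rham space is the $F$-span of the words, with the two filtrations above. Its
Betti space at an embedding $\sigma:F\to\C$ is (\ref{P}) for $\C-\sigma(S)$. The
comparison map is $T$ with the factors $(2\pi i)^{-1}$ in (\ref{int}) omitted.
Deligne and Goncharov prove two facts:

1) the functor sending a mixed Tate motive over $F$ to the system of its de Rham
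and Betti realizations is fully faithful [DG, Proposition 2.14];

2) the system just described is the realization of a mixed Tate motive over $F$
[DG, Th\'eor\`eme 4.4].

\noindent
This motive is, by definition, $P(a,b)$. In their terms it is the dual of the part
of weight $\leq 2n$ of the affine algebra of the motivic space of paths.

\medskip
{\bf 3. The frames}. In set-ups ii) and iii) the group $\Pi(a,a)$ is free,
respectively free pro-$l$ [SGA1, XIII, 2.12]. Its first homology with coefficients
in $K$ is $H=\oplus_{s\in S}K(1)$, with basis $[\gamma_s]$. For $m\leq n$ there is
the classical isomorphism
\begin{equation}\label{gr}
H^{\otimes m}\stackrel{\sim}{\lra}\mathrm{gr}^W_{-2m}P(a,b),\qquad
[g_1]\otimes\dots\otimes[g_m]\lms(g_1-1)\cdots(g_m-1)\,\alpha,
\end{equation}
where the $g_j$ are loops at $a$ and $\alpha$ is any path from $a$ to $b$. Thus the
words of length $m$ form a basis of $\omega_m(P(a,b))$. The same holds in set-up
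i), since realization does not change $\omega$. In Hodge terms the dual basis
vector $u^*$ is the tensor product of the forms $(2\pi i)^{-1}d\log(t-s)$ over the
letters $s$ of $u$.

\begin{definition}[{[G2]}]\label{def}
$\IC(a;u;b):=[P(a,b);\,\varnothing,\,u^*]$, where $\varnothing$ is the empty word.
\end{definition}

This does not depend on $n$ or $S$, provided $u$ is a word in $S$ of length at
most $n$. Indeed, lowering $n$ or filling in a puncture gives a morphism which
kills the discarded words and fixes the others, and (\ref{R1}) applies.

\section{The insertion morphism and the coproduct}

Here we prove Theorems \ref{coef} and \ref{main}.

\medskip
{\bf 1. The morphism}. Let $v=s_1\cdots s_k$ be a word in $S$ with $k\leq n$. Put
$s_0=a$, $s_{k+1}=b$, and
\[
P_v:=\Bigl(P(s_0,s_1)\otimes P(s_1,s_2)\otimes\dots\otimes P(s_k,s_{k+1})\Bigr)(k).
\]
The tensors of words $u_0\otimes\dots\otimes u_k$ form a basis of $\omega(P_v)$.
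The degree of such a tensor is $k$ plus the total length of the $u_p$.

\begin{lemma}\label{ins}
There is a morphism $\mu_v:P_v\to P(a,b)$ in $\cC$ which acts on $\omega$ by
\begin{equation}\label{words}
u_0\otimes u_1\otimes\dots\otimes u_k\lms u_0\,s_1\,u_1\cdots s_k\,u_k.
\end{equation}
\end{lemma}

{\bf Proof}. We start with set-ups ii) and iii). Since $\gamma_s-1$ is nilpotent in
$P(s,s)$, the logarithm $N_s:=\log\gamma_s$ is a finite sum. Using the chosen
generator of $K(1)$, define a $K$-linear map by
\[
\mu_v(\alpha_0\otimes\dots\otimes\alpha_k):=
\alpha_0N_{s_1}\alpha_1\cdots N_{s_k}\alpha_k.
\]
For a path $\alpha$ and a loop $g$ at its end one has
$\alpha(g-1)=(\alpha g\alpha^{-1}-1)\alpha$, and conjugate loops are homologous.
Hence composition respects $W$, and becomes concatenation under (\ref{gr}).
Moreover $N_s\equiv\gamma_s-1$ modulo $W_{-4}$. So $\mu_v$ respects $W$ and induces
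(\ref{words}). It remains to see that it is a morphism.

{\it The $l$-adic case}. Let $\chi$ be the cyclotomic character. The description of
$\gamma_s$ by Puiseux series shows that a Galois element $\tau$ sends it to
$\gamma_s^{\chi(\tau)}$. So $\tau(N_s)=\chi(\tau)N_s$. Since $\tau$ respects
composition, $\mu_v$ is equivariant.

{\it The Hodge case}. On the circle $t=s+\varepsilon e^{2\pi i\theta}$ the form
$(2\pi i)^{-1}d\log(t-s)$ equals $d\theta$, and the forms with other poles are
$O(\varepsilon)\,d\theta$. Hence $T(\gamma_s)=\sum_m s^m/m!$, where $s^m$ is the
word $s\cdots s$, and so $T(N_s)$ is the letter $s$. In the coordinates $T$, the
map $\mu_v$ is therefore exactly (\ref{words}). This map preserves degrees, and
hence the Hodge filtration.

{\it The motivic case}. Take (\ref{words}) on the de Rham spaces and $\mu_v$ on
each Betti space. By the Hodge computation these maps correspond under all the
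comparison isomorphisms; the factor $(2\pi i)^k$ produced by the loops is the one
carried by $\Q(k)$. As (\ref{words}) is defined over $F$, they form a morphism of
systems of realizations. By full faithfulness it comes from a morphism of
motives. This proves the lemma.

\medskip
{\bf 2. Proof of Theorem \ref{coef}}. Let $n$ be the length of $w$. By
(\ref{words}),
\[
v=\mu_v(\varnothing\otimes\dots\otimes\varnothing),\qquad
w^*\circ\mu_v=\sum_{w=u_0s_1u_1\cdots s_ku_k}u_0^*\otimes\dots\otimes u_k^*.
\]
Apply (\ref{R1}), and then (\ref{R2}) and (\ref{R3}):
\begin{align*}
[P(a,b);v,w^*]&=[P_v;\ \varnothing\otimes\dots\otimes\varnothing,\ w^*\circ\mu_v]\\
&=\sum_{w=u_0s_1u_1\cdots s_ku_k}\ \prod_{p=0}^k\,
[P(s_p,s_{p+1});\varnothing,u_p^*].
\end{align*}
By Definition \ref{def} this is (\ref{mat}).

\medskip
{\bf 3. Proof of Theorem \ref{main}}. Take $S=\{a_0,\dots,a_{n+1}\}$, $a=a_0$,
$b=a_{n+1}$, and let $w$ be the word $a_1\cdots a_n$. In the basis of words,
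(\ref{R4}) reads
\[
\Delta\,\IC(a;w;b)=\sum_v\IC(a;v;b)\otimes[P(a,b);v,w^*].
\]
Substitute (\ref{mat}). To give a word $v=s_1\cdots s_k$ together with a
factorization $w=u_0s_1u_1\cdots s_ku_k$ is to give the positions
$1\leq i_1<\dots<i_k\leq n$ of the letters $s_1,\dots,s_k$ in $w$. Then
$s_p=a_{i_p}$ and $u_p=a_{i_p+1}\cdots a_{i_{p+1}-1}$. We obtain (\ref{cop}) term
by term, which proves the theorem.

\section{An example and two complements}

{\bf 1. Coincident points}. Let $w=ss$ and $a,b\neq s$. The word $v=s$ occurs in
$w$ in two ways. Under the identification $\IC(0;0;x)=\log^{\cC}x$, formula
(\ref{mat}) gives
\[
[P(a,b);s,(ss)^*]=\IC(s;s;b)+\IC(a;s;s)=\log^{\cC}(b-s)-\log^{\cC}(a-s).
\]
Both terms come from divergent integrals, and their sum is $L:=\IC(a;s;b)$. So the
middle component of $\Delta\,\IC(a;s,s;b)$ is $L\otimes L$, in agreement with the
shuffle relation $\IC(a;s,s;b)=L^2/2$.

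\medskip
{\bf 2. The coaction on motivic periods}. In set-up i), replace the frame
$\varnothing$ in Definition \ref{def} by the Betti class of a path $\gamma$. This
gives Brown's motivic period $\mathrm{I}^{\mathfrak m}_\gamma(a;w;b)$ [B2]. The
coaction of $\cA_\bullet(\cC)$ on it is again given by (\ref{R4}):
\[
\mathrm{I}^{\mathfrak m}_\gamma(a;w;b)\lms
\sum_v\mathrm{I}^{\mathfrak m}_\gamma(a;v;b)\otimes[P(a,b);v,w^*].
\]
Theorem \ref{coef} turns this into (\ref{cop}) with
$\mathrm{I}^{\mathfrak m}_\gamma$ in the left factors. Up to the order of the
factors, this is the formula of [B1, Theorem 2.4], for any $S$ and $\gamma$.

\medskip
{\bf 3. Other categories}. Sections 3.2 and 3.3 use only Lemma \ref{ins} and the
rules (\ref{R1})--(\ref{R4}). They therefore apply in any mixed Tate category with
objects $P(a,b)$ whose $\omega$ has the words as a basis, composition morphisms
inducing concatenation, and morphisms $K(1)\to P(s,s)$ giving the letters. This
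covers the conjectural category of mixed Tate motives over an arbitrary field,
once it has the fundamental groupoid postulated in [G2, Chapter 3].

\section{Appendix. Conventions on framed objects}

In [G2, s.~8.2], rule (\ref{R1}) is the relation which generates the equivalence of
framed objects, and (\ref{R3}) and (\ref{R4}) are the definitions of the product
and the coproduct. Addition is defined by direct sums, so the right side of
(\ref{R2}) is $[M\oplus M;(x,x),(f,g)]$. Applying (\ref{R1}) to the diagonal
$M\to M\oplus M$ gives the left side.

Frames are required there to be non-zero, whereas $w^*\circ\mu_v=0$ when $v$ is not
a subsequence of $w$. This causes no difficulty. For $p=q$ the class $[M;x,f]$ is
the scalar $f(x)$. For $p<q$, read $[M;x,f]$ as the class of its direct sum with
the neutral element, which is $K(p)\oplus K(q)$ with its standard frames. The sum
has non-zero frames, the classes already defined do not change, and (\ref{R1})
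persists because $\varphi\oplus\mathrm{id}$ respects the frames. If $f=0$, the
projection onto $K(p)\oplus K(q)$ respects the frames, so $[M;x,0]=0$.

\bigskip\noindent
{\bf REFERENCES}
\begin{itemize}
\item[{[BGSV]}] Beilinson A.A., Goncharov A.B., Schechtman V.V., Varchenko A.N.:
{\it Aomoto dilogarithms, mixed Hodge structures and motivic cohomology of pairs of
triangles on the plane}. The Grothendieck Festschrift, Vol. I, Progr. Math. 86,
Birkh\"auser, 1990.
\item[{[B1]}] Brown F.: {\it Mixed Tate motives over $\Z$}. Ann. of Math. 175
(2012), 949--976. arXiv:1102.1312.
\item[{[B2]}] Brown F.: {\it Motivic periods and the projective line minus three
points}. Proc. ICM 2014. arXiv:1407.5165.
\item[{[BD]}] Brown F., Dupont C.: {\it Lauricella hypergeometric functions,
unipotent fundamental groups of the punctured Riemann sphere, and their motivic
coactions}. arXiv:1907.06603.
\item[{[BF]}] Burgos Gil J.I., Fres\'an J.: {\it Multiple zeta values: from numbers
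to motives}. With contributions by U. K\"uhn. Book manuscript.
\item[{[C]}] Chen K.T.: {\it Iterated path integrals}. Bull. Amer. Math. Soc. 83
(1977), 831--879.
\item[{[D]}] Deligne P.: {\it Le groupe fondamental de la droite projective moins
trois points}. Galois groups over $\Q$, MSRI Publ. 16, 1989.
\item[{[DG]}] Deligne P., Goncharov A.B.: {\it Groupes fondamentaux motiviques de
Tate mixte}. Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56. arXiv:math/0302267.
\item[{[Du]}] Dupont C.: {\it The combinatorial Hopf algebra of motivic dissection
polylogarithms}. Adv. Math. 264 (2014). arXiv:1307.3177.
\item[{[G1]}] Goncharov A.B.: {\it Multiple polylogarithms and mixed Tate motives}.
arXiv:math/0103059.
\item[{[G2]}] Goncharov A.B.: {\it Galois symmetries of fundamental groupoids and
noncommutative geometry}. Duke Math. J. 128 (2005), 209--284. arXiv:math/0208144.
\item[{[GKLZ]}] Greenberg Z., Kaufman D., Li H., Zickert C.K.: {\it Hopf algebras of
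multiple polylogarithms, and holomorphic 1-forms}. arXiv:2211.08337.
\item[{[I]}] Ihara Y.: {\it Braids, Galois groups, and some arithmetic functions}.
Proc. ICM 1990 (Kyoto), 99--120.
\item[{[SGA1]}] Grothendieck A., Raynaud M.: {\it Rev\^etements \'etales et groupe
fondamental}. Lecture Notes in Math. 224, Springer, 1971.
\item[{[W]}] Willwacher T.: {\it On free generators in the
Grothendieck--Teichm\"uller Lie algebra}. arXiv:2607.18793.
\end{itemize}

\end{document}
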